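\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\sk}{sk}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\tW}{\mathsf W}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\tE}{\mathsf E}
\newcommand{\tM}{\mathsf M}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inc}{\hookrightarrow}
\newcommand{\rs}{\rightsquigarrow}

\begin{document}

\title{Cofibration classes of simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beke found a countable chain of model structures on simplicial sets with the usual weak equivalences. He asked whether there is a proper class of such structures, and whether their cofibrations are always monomorphisms. Both answers are yes. Below any one of these structures, and between any two consecutive members of Beke's chain, lies a copy of every partially ordered set. The copy can be made of combinatorial model structures, or of structures that are not cofibrantly generated. We also prove Beke's conjecture that nerves of categories, and even of monoids, can need any prescribed number of iterations of $\Ex$ to become Kan complexes.
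\end{abstract}
\maketitle

\section{Introduction}

Since Quillen~\cite{quillen}, the homotopy theory of simplicial sets has been done with monomorphisms as cofibrations. The weak equivalences do not force this choice. Write $\tW$ for the usual weak equivalences, and call $\tC$ a \emph{cofibration class} if it is the class of cofibrations of a model structure with weak equivalences $\tW$. Neither functorial factorizations nor cofibrant generation is assumed. Beke~\cite{beke} proved that the maps $\Sd^n(\partial\Delta_k\inc\Delta_k)$, $k\geq0$, generate a cofibration class $\cof_n$, and that
\[
 \text{monomorphisms}=\cof_0\supsetneq\cof_1\supsetneq\cof_2\supsetneq\cdots .
\]
He asked whether there are uncountably many cofibration classes, or even a proper class of them, and whether any of them contains a map that is not a monomorphism. Our main result is the following.

\medskip
\noindent\textbf{Theorem:} The monomorphisms form the largest cofibration class. For every cofibration class $\tC$, the lattice of all classes of ordinals embeds in the cofibration classes that are contained in $\tC$ and are not generated by a set. The lattice of all sets of ordinals embeds in those that are contained in $\tC$ and are generated by a set. If $\tC=\cof_n$, both embeddings can be placed between $\cof_{n+1}$ and $\cof_n$.
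\medskip

Embeddings here are embeddings of partial orders. Every poset embeds in a power set, so every poset occurs inside each step of Beke's chain. No cofibration class is minimal. The counts are as large as they can be: in a Grothendieck universe of cardinality $\kappa$ there are exactly $2^\kappa$ cofibration classes, and exactly $\kappa$ of them are generated by a set. The set-generated classes give combinatorial model structures, by Smith's theorem \cite[Thm.~1.7]{sheafi} and the accessibility of $\tW$ \cite{rr}.

One might hope that the theorem holds between \emph{any} two distinct comparable classes. It does not: in Section~3 we find infinitely many classes lying immediately below the monomorphisms. They also show that exactly $2^{\aleph_0}$ classes are generated by maps of finite simplicial sets. In the same section we answer Beke's two questions for simplicial sheaves on any nontrivial Grothendieck topos.

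To my knowledge, Beke's chain was the best previous result. The closest later work is that of Meier and Ozornova~\cite{mo}, who study categories $\C$ for which $\Ex^2N\C$ is a Kan complex. They record as open Beke's conjecture that his chain is already separated by nerves of categories. Section~4 proves this conjecture with finite posets and with finite monoids, and disproves his conjecture on finite injectivity conditions.

Three ideas are borrowed. Telling model structures apart by path length is due to Beke. Factoring a map through a product of injective objects is the method of Ad\'amek, Herrlich, Rosick\'y and Tholen~\cite{ahrt}, who also found that order embeddings of posets form a class that is not generated by a set. The description of $\Sd^2\Delta_k$ as a cylinder with a cone attached is taken from \cite[\S4]{mo}. Our test objects are posets of transfinite sequences in a finite zig-zag, each of which detects exactly one regular cardinal.

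We identify posets, monoids and small categories with their nerves. We write $\J^\square$ for the maps with the right lifting property against $\J$. An object $K$ is \emph{$i$-injective} if every map from the domain of $i$ to $K$ extends along $i$. The class \emph{generated} by a set is its closure under pushouts, transfinite compositions and retracts. Statements about families of classes can be read as schemes, or inside a universe.

\section{Shrinking cofibrations}

We start with a standard observation, valid in any model category.

\begin{prop}\label{prelim}
Consider a model structure with cofibrations $\tC_0$ and weak equivalences $\tW$. Let $(\tC,\tC^\square)$ be a weak factorization system with $\tC\subseteq\tC_0$ and $\tC^\square\subseteq\tW$. Then $\tC$, $\tW$ and $\mathsf F=(\tC\cap\tW)^\square$ form a model structure.
\end{prop}

\begin{proof}
The class $\mathsf F$ contains $\tC^\square$ and the original fibrations. Write a given map as $pj$, with $j\in\tC_0\cap\tW$ and $p$ an original fibration. Then write $j=qi$ with $i\in\tC$ and $q\in\tC^\square$. We have $i\in\tC\cap\tW$ and $pq\in\mathsf F$, which gives the second factorization. If $f\in\mathsf F\cap\tW$ is written as $qi$ in the same way, then $i\in\tC\cap\tW$, so $f$ is a retract of $q$. Hence $\mathsf F\cap\tW=\tC^\square$. The remaining axioms are immediate.
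\end{proof}

\begin{thm}\label{main}
Let $\tC$ be a cofibration class of simplicial sets.
\begin{enumerate}
\item[(i)] Every member of $\tC$ is a monomorphism.
\item[(ii)] There are cofibration classes $\tD_U\subseteq\tC$, one for each class $U$ of ordinals, and $\tE_U\subseteq\tC$, one for each set $U$ of ordinals, such that
\[
 \tD_U\subseteq\tD_V\iff U\subseteq V,\qquad
 \tE_U\subseteq\tE_V\iff U\subseteq V.
\]
Every $\tE_U$ is generated by a set, and no $\tD_U$ is.
\item[(iii)] If $\tC=\cof_n$, all the $\tD_U$ and $\tE_U$ can be chosen to contain $\cof_{n+1}$.
\end{enumerate}
\end{thm}

\emph{Outline of the proof.} Part (i) is a homology calculation. For (ii) we construct maps $j_\mu\in\tC$ and posets $K_\lambda$, indexed by the infinite regular cardinals, such that $K_\lambda$ is $j_\mu$-injective exactly when $\lambda\neq\mu$. The classes $\tD_U$ are cut out of $\tC$ by requiring some of the $K_\lambda$ to be injective. The classes $\tE_U$ are built by adding some of the $j_\mu$ to a fixed generating set. Part (iii) needs a fact about subdivision, whose proof we leave to the end of the section.

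The first lemma concerns what Batanin and Berger~\cite{bb} call couniversal weak equivalences. It may be folklore, but I know of no reference.

\begin{lemma}\label{couniv}
If every pushout of $f\colon A\to B$ is a weak equivalence, then $f$ is a monomorphism.
\end{lemma}

\begin{proof}
Write $C_*$ for normalized integral chains, and let $L=\ker C_*(f)$. Take any $g\colon A\to A'$, with pushout $B'$, and put $L_g=L\cap\ker C_*(g)$. Since $C_*$ preserves pushouts, the sequence
\[
 0\to C_*(A)/L_g\to C_*(B)\oplus C_*(A')\to C_*(B')\to0
\]
is exact. The map $C_*(A')\to C_*(B')$ is a quasi-isomorphism, hence so is $C_*(A)/L_g\to C_*(B)$. As $C_*(f)$ is one too, $L_g$ is acyclic.

Suppose $L\neq0$, and let $n$ be least with $L_n\neq0$. Let $g$ collapse $\sk_nA$ to a point. The kernel of $C_*(g)$ consists of the chains of degree at most $n$ with zero augmentation. So $L_g$ is $L_n$, concentrated in degree $n$, and is not acyclic. Thus $L=0$. By the Dold--Kan correspondence $\Z[f]$ is injective, and therefore so is $f$.
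\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}(i)]
The class $\tC\cap\tW$ is stable under pushout, so it consists of monomorphisms. Hence every Kan fibration is a fibration for $\tC$, and every trivial Kan fibration lies in $\tC^\square$. A map that lifts against all trivial Kan fibrations is a monomorphism.
\end{proof}

The next two lemmas produce cofibration classes inside a given one.

\begin{lemma}\label{cut}
Let $\tC$ be a cofibration class and $\K$ a class of simplicial sets. Suppose that
\begin{enumerate}
\item[(a)] every product of members of $\K$ is weakly contractible;
\item[(b)] for each $X$ there is a set $\K_X\subseteq\K$ such that every map from $X$ to a member of $\K$ factors through a product of members of $\K_X$.
\end{enumerate}
Then $\tC[\K]=\{i\in\tC:\text{every }K\in\K\text{ is $i$-injective}\}$ is a cofibration class.
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ be a map. Let $e\colon X\to\Pi$ be the map into a product whose components are all the maps from $X$ to members of $\K_X$. By (b), every map from $X$ to a member of $\K$ factors through $e$. Factor $(f,e)\colon X\to Y\times\Pi$ as $qi$, with $i\in\tC$ and $q\in\tC^\square$. Since $e$ factors through $i$, we have $i\in\tC[\K]$. Both $q$ and the projection $Y\times\Pi\to Y$ lie in $\tC[\K]^\square$, and by (a) both lie in $\tW$.

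So every map is a member of $\tC[\K]$ followed by a member of $\tC[\K]^\square\cap\tW$. As $\tC[\K]$ is closed under retracts, the retract argument shows that it is the left class of a weak factorization system whose right class lies in $\tW$. Apply Prop.~\ref{prelim}.
\end{proof}

\begin{lemma}\label{small}
Every cofibration class $\tC$ contains a set $\J$ with $\J^\square\subseteq\tW$. Any subset of $\tC$ containing $\J$ generates a cofibration class.
\end{lemma}

\begin{proof}
For each map $A\to B$ of finite simplicial sets, up to isomorphism, choose a factorization into a map $A\to Z$ in $\tC$ and a weak equivalence $Z\to B$. Let $\J$ consist of the first factors, and let $f\colon X\to Y$ lie in $\J^\square$. Given finite subcomplexes $A\subseteq X$ and $B\subseteq Y$ with $f(A)\subseteq B$, we get a map $Z\to X$ under $A$ and over $Y$.

An element of $\pi_k(Y,f(x))$ comes from some such $B$, with $A=\{x\}$. Hence it comes from $Z$, and so from $X$. An element of $\pi_k(X,x)$ killed by $f$ comes from some $A$ and dies in some $B$. Hence it dies in $Z$, and so in $X$. The same reasoning applies to $\pi_0$, with $A$ empty or a pair of vertices. Thus $f\in\tW$. The last assertion follows from the small object argument and Prop.~\ref{prelim}.
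\end{proof}

We turn to the test objects. Give the integers the zig-zag order
\[
 \cdots\succ0\prec1\succ2\prec3\succ\cdots,
\]
and regard each interval $[p,q]$ of integers as a subposet. A monotone map between intervals does not increase distances. The nearest-point map $\rho_G\colon\Z\to G$ onto an interval $G$ is a monotone retraction. Note that
\[
 F_n:=\Sd^n\Delta_1=[0,2^n].
\]
Call $X$ \emph{$n$-contractible} if it is injective for all the maps $\Sd^n(\partial\Delta_k\inc\Delta_k)$. Equivalently, $\Ex^nX$ is a contractible Kan complex. Such an $X$ is injective for $\Sd^n$ of any monomorphism, so it is also $(n+1)$-contractible.

\begin{lemma}\label{fence}
For $n\geq1$, the poset $F_n$ is $n$-contractible.
\end{lemma}

We postpone the proof. Fix a cofibration class $\tC$, and factor the boundary inclusion as
\[
 \partial\Delta_1\longrightarrow I\longrightarrow\Delta_1
\]
with the first map in $\tC$ and the second in $\tW$. For $\tC=\cof_n$, take $I=F_n$ with its two ends and the map $\rho_{[0,1]}$. For vertices $x,v$ of a simplicial set $K$, write $x\rs v$ if some map $I\to K$ takes the two marked vertices, in order, to $x$ and $v$. Call an interval $G$ \emph{centered} if it contains a point $c_G$ with $x\rs c_G$ for all $x\in G$. Because of the retraction $\rho_G$, it does not matter whether $\rs$ is computed in $G$ or in $\Z$.

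Intervals with one or two elements are centered, since $I$ maps to $\Delta_1$. Long intervals are not, since $I$ is connected and its marked vertices are therefore a finite distance apart. Choose a shortest interval $[p,q]$ that is not centered. The intervals
\[
 G_-=[p,q-1],\qquad G_+=[p+1,q],\qquad G_0=[p+1,q-1]
\]
are then nonempty and centered. Moreover,
\begin{equation}\label{nocenter}
 \text{no }v\in G_0\text{ satisfies both }p\rs v\text{ and }q\rs v.
\end{equation}
Indeed, retracting onto the interval with endpoints $x$ and $v$ would then give $x\rs v$ for every $x\in[p,q]$.

For an infinite regular cardinal $\lambda$, define the poset
\[
 K_\lambda=\{(x,y)\in G_-^\lambda\times G_+^\lambda:\ x_\xi=y_\xi\text{ for all sufficiently large }\xi<\lambda\},
\]
ordered coordinatewise. For $\beta<\lambda$, the pairs with $x_\xi=y_\xi$ for all $\xi\geq\beta$ form a subposet isomorphic to $(G_-\times G_+)^\beta\times G_0^{\lambda\setminus\beta}$. By regularity of $\lambda$, we have:
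\begin{equation}\label{local}
 \begin{gathered}
 \text{if $X$ has fewer than $\lambda$ vertices, every map $X\to K_\lambda$}\\
 \text{factors through a product of copies of $G_-$, $G_+$ and $G_0$.}
 \end{gathered}
\end{equation}

For an infinite regular cardinal $\mu$, let $A_\mu$ be the disjoint union of two chains $\{s_\alpha\}_{\alpha<\mu}$ and $\{t_\alpha\}_{\alpha<\mu}$. The first increases with $\alpha$ if $p$ is odd, and decreases if $p$ is even. The second is ordered in the same way according to the parity of $q$. Define $j_\mu\colon A_\mu\to B_\mu$ by adjoining one new vertex, and then a copy of $I$ from each vertex of $A_\mu$ to the new one.

The point is cofibrant, being a retract of its cofibrant replacement. So $j_\mu\in\tC$. A simplicial set $K$ is $j_\mu$-injective if and only if for each $f\colon A_\mu\to K$ there is a vertex $v$ with $f(a)\rs v$ for all $a\in A_\mu$. In particular, centered intervals are $j_\mu$-injective.

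\begin{lemma}\label{diag}
$K_\lambda$ is $j_\mu$-injective if and only if $\lambda\neq\mu$.
\end{lemma}

\begin{proof}
(a) Suppose $\lambda=\mu$. Define $f\colon A_\lambda\to K_\lambda$ by giving the $\xi$-th pair of coordinates:
\[
 f(s_\alpha)_\xi=\begin{cases}(p,p+1)&\xi<\alpha,\\(p+1,p+1)&\xi\geq\alpha,\end{cases}
 \qquad
 f(t_\alpha)_\xi=\begin{cases}(q-1,q)&\xi<\alpha,\\(q-1,q-1)&\xi\geq\alpha.\end{cases}
\]
The orientations of the chains make $f$ monotone. Suppose that $f(a)\rs(x,y)$ for all $a$. Choose $\xi$ with $x_\xi=y_\xi$, and choose $\alpha>\xi$. Projecting to the two $\xi$-coordinates gives $p\rs x_\xi$ and $q\rs y_\xi$. This contradicts \eqref{nocenter}.

(b) Suppose $\lambda\neq\mu$, and let $f\colon A_\mu\to K_\lambda$ be given. We claim there is $\beta<\lambda$ such that, for all $a\in A_\mu$ and $\xi\geq\beta$, both $\xi$-coordinates of $f(a)$ lie in $G_0$. If $\mu<\lambda$, this follows from regularity of $\lambda$. Let $\mu>\lambda$. The zig-zag has no three-element chain, so each coordinate changes value at most once along each of the two chains. By regularity of $\mu$, nothing changes after some $\alpha<\mu$. Thus each coordinate of any $f(a)$ equals the corresponding coordinate of one of $f(s_0)$, $f(s_\alpha)$, $f(t_0)$, $f(t_\alpha)$. A $\beta$ that works for these four points works for all.

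Define $v\in K_\lambda$ by $v_\xi=(c_{G_-},c_{G_+})$ for $\xi<\beta$, and $v_\xi=(c_{G_0},c_{G_0})$ for $\xi\geq\beta$. For each $G\in\{G_-,G_+,G_0\}$ and $z\in G$, fix a map $\gamma^G_z\colon I\to G$ witnessing $z\rs c_G$. If $f(a)=(x,y)$, consider the map $I\to G_-^\lambda\times G_+^\lambda$ with components
\[
 (\gamma^{G_-}_{x_\xi},\gamma^{G_+}_{y_\xi})\ \text{ for }\xi<\beta,\qquad
 (\gamma^{G_0}_{x_\xi},\gamma^{G_0}_{y_\xi})\ \text{ for }\xi\geq\beta.
\]
The two components agree for large $\xi$, so this map lands in $K_\lambda$. It witnesses $f(a)\rs v$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}(ii)]
Put $\mu(\alpha)=\aleph_{2\alpha+1}$, and for a class $U$ of ordinals let
\[
 \K_U=\{G_-,G_+,G_0\}\cup\{K_{\mu(\alpha)}:\alpha\notin U\}.
\]
Condition (b) of Lemma~\ref{cut} holds by \eqref{local}. For condition (a), shrink $[p,q]$ to a point of $G_0$ by removing one endpoint at a time. The retractions onto the successive intervals, applied coordinatewise, are self-maps of any product of members of $\K_U$. The first is the identity and the last is constant. Any two consecutive ones are related by a natural transformation, since they differ only by replacing one endpoint with its neighbor. So the product is weakly contractible.

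Thus $\tD_U=\tC[\K_U]$ is a cofibration class, and it increases with $U$. By Lemma~\ref{diag}, $j_{\mu(\alpha)}\in\tD_U$ if and only if $\alpha\in U$. This gives the first equivalence.

Suppose that $\tD_U$ is generated by a set. Choose a cardinal $\lambda=\aleph_{2\alpha+2}$ that exceeds the number of vertices in the domain of each generator. By \eqref{local}, $K_\lambda$ is injective for the generators, hence for all of $\tD_U$. But $\lambda$ is none of the $\mu(\beta)$, so $j_\lambda\in\tD_U$. This contradicts Lemma~\ref{diag}.

Finally, choose a set $\J\subseteq\tD_\varnothing$ with $\J^\square\subseteq\tW$, by Lemma~\ref{small}. For a set $U$, let $\tE_U$ be the cofibration class generated by $\J\cup\{j_{\mu(\alpha)}:\alpha\in U\}$. It is contained in $\tD_U$, so it contains $j_{\mu(\alpha)}$ only if $\alpha\in U$. This gives the second equivalence.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}(iii)]
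Here $I=F_n$. Let $G$ be a centered interval. Gluing the two maps $F_n\to G$ that join the endpoints of $G$ to its center gives a map $F_{n+1}\to G$ taking ends to ends. So either $G$ has length less than $2^{n+1}$, or this map is an isomorphism. In both cases $G$ is isomorphic to a subinterval of $F_{n+1}$, hence to a retract of it.

By Lemma~\ref{fence}, $G_-$, $G_+$ and $G_0$ are therefore $(n+1)$-contractible. By \eqref{local}, so is every $K_\lambda$. Hence $\cof_{n+1}\subseteq\tD_\varnothing$, and we may take for $\J$ the generators of $\cof_{n+1}$.
\end{proof}

It remains to prove Lemma~\ref{fence}. We prove something more general, which will be used again in Section~4.

\begin{lemma}\label{collar}
Let $n\geq1$, and let $u\colon X\to Y$ and $v\colon Y\to X$ be maps. Let $H\colon X\times F_{n-1}\to X$ restrict to the identity at $0$ and to $vu$ at $2^{n-1}$. Suppose that either
\begin{enumerate}
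\item[(a)] $n=1$, and $Y$ is a category with a natural transformation from a constant functor to the identity; or
\item[(b)] $n\geq2$, and $Y$ is $n$-contractible.
\end{enumerate}
Then $X$ is $(n+1)$-contractible.
\end{lemma}

\begin{proof}
Since $Y$ is nonempty, so is $X$. Let $k\geq1$, and consider the posets $P=\Sd\partial\Delta_k$ and $Q=\Sd P$. Let $\top$ be the largest element of $\Sd\Delta_k$. The elements of $\Sd^2\Delta_k$ are the chains $\sigma\in Q$, the chains $\sigma\cup\{\top\}$, and $\{\top\}$. Therefore
\[
 \Sd^2\Delta_k=(Q\times\Delta_1)\cup_{Q\times\{1\}}(\Delta_0\star Q),
\]
with boundary $Q\times\{0\}$. Here $\star$ is the join, so $\Delta_0\star Q$ is $Q$ with a least element added. The functor $\Sd^{n-1}$ preserves this pushout.

Let $f\colon\Sd^{n-1}Q\to X$ be given. Extend it over the subdivided cylinder by the composite
\[
 \Sd^{n-1}(Q\times\Delta_1)\longrightarrow\Sd^{n-1}Q\times F_{n-1}
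 \xrightarrow{f\times1}X\times F_{n-1}\xrightarrow{H}X.
\]
At the far end this is $vuf$. It now suffices to extend $uf$ over $\Sd^{n-1}(\Delta_0\star Q)$. In case (a), the natural transformation does so.

In case (b), a linear extension of $P$ embeds it in a simplex $\Delta_N$. As $\Sd\Delta_N$ has a largest element, the inclusion $Q\subseteq\Sd\Delta_N$ extends over $Q\star\Delta_0$. The posets $Q\star\Delta_0$ and $\Delta_0\star Q$ have the same chains, so their subdivisions are isomorphic under $\Sd Q$. Since $n\geq2$, we obtain a map $\Sd^{n-1}(\Delta_0\star Q)\to\Sd^n\Delta_N$ that restricts to the inclusion $\Sd^nP\subseteq\Sd^n\Delta_N$. The map $uf$ extends along this inclusion because $Y$ is $n$-contractible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fence}]
The poset $F_1$ has a largest element, so it is $1$-contractible. For $n\geq1$, define
\[
 H\colon F_{n+1}\times F_{n-1}\to F_{n+1},\qquad H(x,t)=\rho_{[t,\,2^{n+1}-t]}(x).
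\]
This is monotone in each variable. It deforms $F_{n+1}$ onto $[2^{n-1},3\cdot2^{n-1}]$. For $n=1$ that interval has a least element, and for $n\geq2$ it is isomorphic to $F_n$. Lemma~\ref{collar} and induction finish the proof, and with it that of Thm.~\ref{main}.
\end{proof}

\section{Next to the monomorphisms}

Not every gap between cofibration classes is large. Fix $n\geq1$, and call a simplex $\sigma\colon\Delta_n\to B$ \emph{split} if it has a retraction. Let $\tM_n$ be the class of monomorphisms $A\subseteq B$ with the following property: whenever the boundary of a split $n$-simplex of $B$ lies in $A$, some $n$-simplex of $A$ has that same boundary. We call the latter a \emph{filler}.

\begin{prop}\label{coatom}
$\tM_n$ is a cofibration class containing $\cof_1$. It contains $\partial\Delta_k\inc\Delta_k$ if and only if $k\neq n$. No cofibration class lies strictly between $\tM_n$ and $\cof_0$.
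\end{prop}

\begin{proof}
(a) A simplex whose image under some map is split is itself split. It follows that $\tM_n$ is closed under pushouts. It is closed under retracts, since a split simplex of a retract is split in the ambient object. A simplex with the same boundary as a split simplex is split by the same retraction, so $\tM_n$ is closed under composition.

The generators of $\cof_1$ lie in $\tM_n$, because a simplex of $\Sd\Delta_k$ whose vertices lie in $\Sd\partial\Delta_k$ lies there itself. Hence $\tM_n^\square\subseteq\tW$. The assertion about $\partial\Delta_k\inc\Delta_k$ holds because split simplices are nondegenerate.

(b) To factor $X\to Y$, we use the partial map classifier $P\to Y$. An $m$-simplex of $P$ consists of a map $\Delta_m\to Y$, a subcomplex $V\subseteq\Delta_m$, and a lift $V\to X$. The simplices with $V=\Delta_m$ form a copy of $X$. Maps $T\to P$ over $Y$ correspond bijectively to subcomplexes of $T$ equipped with a lift to $X$, the subcomplex being the preimage of $X$.

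Let $Z$ be the union of all subcomplexes $Z'\subseteq P$ that contain $X$ and have $(X\inc Z')\in\tM_n$. A simplex that is split in $Z$ is split in any $Z'$ containing it, so $(X\inc Z)\in\tM_n$.

We show that $Z\to Y$ lies in $\tM_n^\square$. Given a lifting problem with left side $A\inc B$ in $\tM_n$, put $T=Z\cup_AB$. By (a), $X\inc T$ is in $\tM_n$. The subcomplex $X\subseteq T$ defines a map $\varphi\colon T\to P$ over $Y$. It extends the inclusion of $Z$, and $\varphi^{-1}(X)=X$. A split $n$-simplex of $\varphi(T)$ with boundary in $X$ lifts to a split simplex of $T$ with the same boundary, so it has a filler in $X$. Thus $\varphi(T)\subseteq Z$, and $\varphi|_B$ is the required lift. By the retract argument and Prop.~\ref{prelim}, $\tM_n$ is a cofibration class.

(c) Let $\tC\supsetneq\tM_n$ be a cofibration class. By Thm.~\ref{main}(i), it contains a monomorphism $A\inc B$ with a split simplex $\sigma$ whose boundary $\partial\sigma$ lies in $A$ and has no filler there. Let $r$ be a retraction of $\sigma$. Suppose $\tau$ is a split $n$-simplex of $A$ whose boundary lies in the image of $\partial\sigma$. Then $r\tau$ has distinct vertices, so it is the identity, and $\partial\tau=\sigma r\,\partial\tau=\partial\sigma$. This is impossible.

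Hence $\partial\sigma\colon\partial\Delta_n\to A$ lies in $\tM_n$, and the composite $\partial\Delta_n\to B$ lies in $\tC$. The inclusion $\partial\Delta_n\inc\Delta_n$ is a retract of this composite. So $\tC$ contains all the boundary inclusions, and $\tC=\cof_0$.
\end{proof}

\begin{cor}
Exactly $2^{\aleph_0}$ cofibration classes are generated by maps of finite simplicial sets.
\end{cor}

\begin{proof}
There are only countably many such maps up to isomorphism. Conversely, let $S$ be a set of positive integers. Add the maps $\partial\Delta_k\inc\Delta_k$, $k\in S$, to the generators of $\cof_1$. The resulting cofibration class lies in $\tM_n$ exactly when $n\notin S$.
\end{proof}

Beke also asked his two questions for simplicial sheaves. Recall from \cite{jardine} that the simplicial objects of a Grothendieck topos carry a model structure with the monomorphisms and the local weak equivalences. Recall also that local weak equivalences induce isomorphisms on homology sheaves.

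\begin{prop}
Consider simplicial sheaves on a small site whose topos is not trivial, with the local weak equivalences. The monomorphisms form the largest cofibration class, and every poset embeds in the set-generated cofibration classes.
\end{prop}

\begin{proof}
The proofs of Lemma~\ref{couniv} and Thm.~\ref{main}(i) apply unchanged to complexes of abelian sheaves. This gives the first assertion.

Let $\J$ consist of the maps $R\times\Sd\partial\Delta_k\inc R\times\Sd\Delta_k$, where $R$ is a sheafified representable. Members of $\J^\square$ are sectionwise, hence local, weak equivalences. Consider only infinite regular cardinals that exceed the number of morphisms of the site. For such a $\mu$, let $i_\mu$ be the map of constant simplicial sheaves given by the inclusion of ordinals $\mu\subset\mu+1$. For any set $S$ of these cardinals, $\J\cup\{i_\mu:\mu\in S\}$ generates a cofibration class, by the small object argument and Prop.~\ref{prelim}. It suffices to show that this class contains $i_\lambda$ only if $\lambda\in S$.

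Let $L$ be the constant sheaf of posets with value $\lambda$. A section of $L$, whether global or over an object of the site, is locally constant. By regularity of $\lambda$ it is bounded above by a constant. So the posets of sections are directed, and $L$ is $\J$-injective.

Given a monotone $\mu$-sequence of global sections, the least constant bounds form a monotone map $\mu\to\lambda$. This map is bounded if $\mu\neq\lambda$, so $L$ is then $i_\mu$-injective. Since the topos is not trivial, the sequence of all constants has no upper bound. Thus $L$ is not $i_\lambda$-injective.
\end{proof}

\section{How long fibrancy takes}

Beke separated $\cof_n$ from $\cof_{n+1}$ with an infinite simplicial set built by the small object argument. He conjectured that finitely presentable categories, and even monoids, would do (Conjecture~3.4 in the arXiv version of \cite{beke}). Finite ones suffice.

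\begin{thm}\label{nerves}
For each $n\geq0$ there are a finite poset and a finite monoid on which $\Ex^{n+1}$ gives a Kan complex and $\Ex^n$ does not.
\end{thm}

\begin{proof}
It is enough to find examples that are $(n+1)$-contractible but not $n$-contractible. The poset $F_{n+1}$ is one. It is $(n+1)$-contractible by Lemma~\ref{fence}, and no map $F_n\to F_{n+1}$ joins its two ends.

For monoids, we write $xy$ for $x\circ y$. When $n=0$, take the multiplicative monoid $\{1,0\}$. Its zero gives a cocone on every diagram, so it is $1$-contractible. It is not a group, so it is not a Kan complex.

When $n=1$, take $\{1,a,b\}$ with $xy=y$ for $y\neq1$. The element $a$ is a natural transformation from the constant functor to the identity, so the monoid is $2$-contractible by Lemma~\ref{collar}(a). Now send the two arrows leaving one minimal vertex of the hexagon $\Sd\partial\Delta_2$ to $a$ and $b$, and the other arrows to $1$. This diagram has no cocone, since $ca=db$ has no solution. So the monoid is not $1$-contractible.

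For $n\geq2$ we use a sequence of monoids. Put $a_k=\lceil k/2\rceil$ and $b_k=\lfloor k/2\rfloor$, and let
\[
 M_k=\{e_0,\dots,e_k\}\sqcup\big(\{0,\dots,a_k\}\times\{0,\dots,b_k\}\big),
\]
with multiplication
\begin{align*}
 e_se_t&=e_{\min(s,t)},& (i,j)(i',j')&=(i,j'),\\
 e_s(i,j)&=(\min(a_s,i),j),& (i,j)e_s&=(i,\min(j,b_s)).
\end{align*}
This is associative, $e_k$ is the identity, and every element is idempotent. We claim:
\begin{enumerate}
\item[(1)] if $n\geq2$ and $M_{k-1}$ is $n$-contractible, then $M_k$ is $(n+1)$-contractible;
\item[(2)] for each $n$, some $M_k$ is not $n$-contractible.
\end{enumerate}
Granting these, fix $n\geq2$ and take the least $k$ as in (2). Since $M_0\cong\{1,0\}$, we have $k\geq1$. By (1), $M_k$ is the required example.

To prove (1), let $t=e_{k-1}$. For $k$ odd we have $xt=x$ for all $x\neq e_k$, so $txt=tx$ for all $x\in M_k$. For $k$ even we similarly have $txt=xt$. In both cases $u(x)=txt$ is a homomorphism $M_k\to M_{k-1}$. Define $v\colon M_{k-1}\to M_k$ by sending $t$ to $e_k$ and fixing the other elements. It is a homomorphism because those elements form an ideal. For all $x$,
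\[
 vu(x)\,t=txt=t\,vu(x).
\]
So $t$ is a natural transformation from the identity to $vu$ if $k$ is odd, and from $vu$ to the identity if $k$ is even. Either one, padded with identities, gives a homotopy $M_k\times F_{n-1}\to M_k$ from the identity to $vu$. Apply Lemma~\ref{collar}(b).

To prove (2), define a normalized $2$-cochain on the bar complex of $M_{2m}$, $m\geq1$, by
\[
 \psi\big((i,j),(i',j')\big)=\min(j,i'),
\]
with $\psi=0$ if either argument is some $e_s$. Consider
\[
 \delta\psi(x,y,z)=\psi(y,z)-\psi(xy,z)+\psi(x,yz)-\psi(x,y).
\]
If $y$ is a pair, the first two terms cancel, and so do the last two. If $y=e_s$, all terms vanish unless $x=(i,j)$ and $z=(i',j')$ are pairs. In that case the value is $\min(j,a_s,i')-\min(j,b_s,i')$. Hence $|\delta\psi|\leq1$.

The submonoid $B=\{e_{2m}\}\cup\{0,m\}^2$ does not depend on $m$, up to isomorphism, and $\psi$ restricts to a cocycle on it. The chain
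\[
 \zeta=[(0,0)|(0,0)]-[(0,m)|(0,0)]-[(0,0)|(m,0)]+[(0,m)|(m,0)]
\]
is a $2$-cycle of $B$ with $\psi(\zeta)=m$. The nerve of $B$ is simply connected, because all elements are idempotent. By the Hurewicz theorem and simplicial approximation, there is an $n_0$, independent of $m$, such that for $n\geq n_0$ some map $\Sd^n\partial\Delta_3\to B$ carries the fundamental class to $[\zeta]$.

If $n\geq n_0$ and $M_{2m}$ is $n$-contractible, this map extends to $\Sd^n\Delta_3\to M_{2m}$. Evaluating $\delta\psi$ on the $24^n$ oriented tetrahedra of $\Sd^n\Delta_3$ gives $m\leq24^n$. This proves (2) for $n\geq n_0$, and therefore for all $n$.
\end{proof}

For $n=0$ and $n=1$, finitely many injectivity conditions on a category $\C$ decide whether $\Ex^n\C$ is a Kan complex. They say that $\C$ is a groupoid, respectively that it has a left calculus of fractions \cite{ltw,mo}. Beke conjectured that finitely many conditions suffice for every $n$ (Conjecture~3.3 in the arXiv version). This fails in all the remaining cases.

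\begin{prop}
Let $n\geq2$. There is no finite set $\J$ of functors between finitely presentable categories such that $\Ex^n\C$ is a Kan complex exactly when $\C$ is $\J$-injective.
\end{prop}

\begin{proof}
Suppose there is. Choose $N\geq2$ larger than the number of objects in the domain of any member of $\J$. Let $P$ be the poset with $N$ levels, each consisting of two incomparable elements that lie above all lower levels. Its nerve is an $(N-1)$-sphere. The simplicial set $\Ex^nP$ is finite in each degree and has an infinite homotopy group, so it is not a Kan complex.

A functor to $P$ from the domain of a member of $\J$ misses some level. It therefore lands in a subposet $Q$ having an element $c$ comparable with all of $Q$. The map $x\mapsto\max(x,c)$ lies above the identity and has image a poset with a least element. By Lemma~\ref{collar}(a), $Q$ is $2$-contractible, hence $n$-contractible, hence $\J$-injective. So the functor extends. Thus $P$ is $\J$-injective, a contradiction.
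\end{proof}

Finally, since all our test objects are posets, they also separate model structures on $\Cat$. Let $\cat$ be the left adjoint of the nerve. Thomason~\cite{thomason} constructed a model structure on $\Cat$ whose weak equivalences are detected by the nerve, and whose cofibrations are generated by the functors $\cat\Sd^2(\partial\Delta_k\inc\Delta_k)$.

\begin{cor}
The model structures on $\Cat$ created from $\cof_n$, $n\geq2$, are all distinct. Between any two consecutive ones, every poset embeds in the cofibration classes for Thomason's weak equivalences.
\end{cor}

\begin{proof}
Their fibrant objects differ by Thm.~\ref{nerves}. Now take $\tC=\cof_n$, and apply $\cat$ to the generators of $\tE_U$. The resulting functors are Thomason cofibrations, and any functor that lifts against them is a weak equivalence. By the small object argument and Prop.~\ref{prelim}, they generate a cofibration class on $\Cat$. It lies between the classes created from $\cof_{n+1}$ and $\cof_n$. Testing against the poset $K_{\mu(\alpha)}$ shows that it contains $\cat(j_{\mu(\alpha)})$ exactly when $\alpha\in U$.
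\end{proof}

\end{document}
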